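\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}
\usepackage{booktabs}

\title{Non-closed diminished base loci\\ of big line bundles on rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\B{\mathbf{B}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\arrow{\rightarrow}
\def\iso{\cong}
\DeclareMathOperator{\mult}{mult}

\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

The stable base locus $\B(L)$ of a $\Q$-divisor $L$ on a smooth
projective variety $X$ is the intersection of the supports of all
effective $\Q$-divisors which are $\Q$-linearly equivalent to $L$. The
{\it diminished base locus}, also called the restricted base locus or
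the non-nef locus, is the union
\begin{align*}
\B_-(L) = \bigcup_{\epsilon \in \Q_{>0}} \B(L+\epsilon A),
\end{align*}
where $A$ is any ample divisor. It depends only on the numerical class
of $L$, and it is empty exactly when $L$ is nef.

This locus was studied by Nakayama \cite{Nakayama2004}, Boucksom
\cite{Boucksom2004} and Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa
\cite{ELMNP2006}, and in positive characteristic by Musta\c{t}\u{a}
\cite{Mustata2013}. By definition it is a countable union of
subvarieties, and a basic question is whether it is Zariski closed. On
a surface it is, because of the Zariski decomposition. Lesieutre
\cite{Lesieutre2014} found the first counterexamples: a pseudoeffective
$\R$-divisor on the blowup of $\P^3$ at nine very general points, and a
big $\R$-divisor on a fourfold. Both classes are built from an
irrational eigenvector of a Cremona transformation, so they leave the
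question open for line bundles. There are related pathologies for line
bundles: nefness is not an open condition in positive characteristic
\cite{Langer2015}, and a nef line bundle can have degree $0$ on a
countably infinite set of curves \cite{LesieutreOttem2016}. But no line
bundle with non-closed diminished base locus seems to have appeared in
the literature.

Here we answer the question for line bundles in every positive
characteristic. We prove that {\it over any algebraically closed field
of characteristic $p>0$ other than $\overline{\F}_p$, there is a big
line bundle on a smooth projective rational threefold whose diminished
base locus is a countably infinite union of curves.} The hypotheses on
the field are essential to the construction, and we obtain no example
in characteristic $0$ or over $\overline{\F}_p$.

Here is the idea. The threefold contains four ruled surfaces
$S_0,\ldots,S_3$ arranged in a cycle, and $L$ has degree $0$ on the
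rulings. If we follow the rulings once around the cycle, we do not
return to our starting point, but to its image under Frobenius. A curve
of negative degree in a fibre therefore pulls an infinite chain of
fibres into the base locus. One would expect this to force the surfaces
themselves into the base locus. However, the return map is inseparable,
so the required order of vanishing is divided by $p$ on each circuit.
The orders form a convergent series, and $L$ has exactly enough degree
to accommodate them. Table \ref{table_intro} collects the data.

\begin{table}
\begin{center}
\begin{tabular}{llll}
{\bf Surface} & {\bf Ruling} & {\bf Restriction of $L$} & {\bf Curves in $\B_-(L)$}\\
\toprule
$S_0$ & $y$ & $y^*\cO(1) \otimes \cO(F_0)$ & $F_0$, and the fibres over $\Sigma_1, \Sigma_2, \ldots$\\
$S_1$ & $y$ & $y^*\cO(p)$ & the fibres over $\Sigma_0, \Sigma_1, \ldots$\\
$S_2$ & $x$ & $x^*\cO(1)$ & the fibres over $\Sigma_1, \Sigma_2, \ldots$\\
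$S_3$ & $x$ & $x^*\cO(1)$ & the fibres over $\Sigma_1, \Sigma_2, \ldots$\\
\end{tabular}
\caption{The example. We have $x=y^p$ on $S_1$ and $x=y$ on $S_3$. The
  finite set $\Sigma_{n+1}$ is the Frobenius image of $\Sigma_n$, and
  $F_0$ consists of one component of each fibre of $S_0$ over
  $\Sigma_0$.}
\label{table_intro}
\end{center}
\end{table}

Two features of the example deserve mention. First, the dimension is
the least possible, and is lower than that of the big $\R$-divisor in
\cite{Lesieutre2014}. Second, the construction needs neither very
general points nor an infinite group of birational maps. The
infinitely many curves come from the orbit of a single transcendental
element under Frobenius.

The argument runs as follows. Theorem \ref{thm_construction} constructs
the threefold and the line bundle. Theorem \ref{thm_lower} shows that
the chain of fibres lies in $\B_-(L)$. Theorem \ref{thm_upper}, which
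is the main step, shows that nothing else does. Its proof uses the fact
that $p$-th powers of functions on a divisor extend canonically to
thickenings of that divisor, an observation familiar from Keel's work
on semiampleness \cite{Keel1999}. We put these together in Theorem
\ref{thm_main}.

\vspace{11pt}

{\bf Notation and conventions:} The ground field $k$ is algebraically
closed of characteristic $p>0$. An element of $k$ is called {\it
  transcendental} if it is not algebraic over $\F_p$. We assume that
such an element exists, and fix one, $\theta$. For $n \geq 0$ put
\begin{align*}
h_n(t) = t^{p-1}-\theta^{(p-1)p^n}, \qquad
\Sigma_n = \{ a\theta^{p^n} : a \in \F_p^{\times} \}.
\end{align*}
Thus $h_n$ has the $p-1$ simple roots $\Sigma_n$, the sets $\Sigma_n$
are pairwise disjoint sets of transcendental elements, and
\begin{align} \label{eq_frob}
h_{n+1}(t^p) = h_n(t)^p.
\end{align}

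We write $\P(V)$ for the bundle of rank-$1$ quotients of a vector
bundle $V$, and we call $V$ nef if $\cO_{\P(V)}(1)$ is nef. For a
coherent sheaf $\mathcal{G}$ and a subvariety $F$, the symbol
$\mathcal{G}|_F$ means $\mathcal{G} \otimes \cO_F$. The components of a
simple normal crossing (snc) divisor are smooth.

\section{Preliminaries} \label{section_prelims}

This section contains three general lemmas. The first will place curves
inside a base locus, and the second will bound a base locus from above.
The third is a version of the standard device of making a divisor
negative by blowing up an ample curve on it.

\begin{lemma} \label{lemma_mult}
Let $F$ be a smooth rational curve in a smooth projective threefold
$X$. There is a constant $c_F>0$ such that
\begin{align*}
\mult_z G \ \leq \ G \cdot F + c_F \mult_F G
\end{align*}
for every effective $\Q$-divisor $G$ on $X$ and every point $z \in F$.
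\end{lemma}

{\bf Proof:} We may assume that $G$ is integral. Write the conormal
bundle of $F$ as $N^* = \cO(a) \oplus \cO(b)$ with $a \geq b$, and put
$\mu=\mult_F G$. The equation of $G$ has a leading term along $F$,
which is a nonzero section of $\operatorname{Sym}^{\mu} N^* \otimes
\cO(G)|_F$. Expanding the equation in formal coordinates at $z$ in
which $F$ is an axis, we see that this section vanishes at $z$ to order
at least $\mult_z G-\mu$. The bundle is a sum of line bundles of degree
at most $G \cdot F+a\mu$. So we can take $c_F=|a|+1$. \quad (QED Lemma
\ref{lemma_mult})

\begin{lemma} \label{lemma_criterion}
Let $X$ be a smooth projective threefold and $N$ a Cartier divisor on
$X$. Let $W \subset X$ be a $1$-dimensional closed subscheme whose
ideal $\fa$ is locally generated by two elements. Suppose that
\begin{itemize}
\item[(a)] for every integral curve $Z$ not contained in $W$, with
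  normalisation $\nu: \tilde{Z} \arrow X$, we have $N \cdot Z \geq \deg
  \nu^{-1}(W)$;
\item[(b)] for every irreducible component $F$ of $W_{\mathrm{red}}$,
  the rank-$2$ bundle $(\fa \otimes \cO(N))|_F$ is nef.
\end{itemize}
Then $\B(N+A) \subset W_{\mathrm{red}}$ for every ample divisor $A$.
\end{lemma}

{\bf Proof:} Let $\beta: Y \arrow X$ be the blowup of $\fa$, with
$\fa\cO_Y=\cO_Y(-E)$. Since $W$ is a local complete intersection, we
have $E=\P(\fa/\fa^2)$ and $\cO_E(-E)=\cO(1)$. The divisor $\beta^*N-E$
has nonnegative degree on curves not contained in $E$ by (a). An
integral curve in $E$ lies in $\P(\fa|_F)$ for some $F$, so the degree
there is nonnegative by (b). Hence $\beta^*N-E$ is nef.

For a small rational $\delta>0$ the divisor $\beta^*A-\delta E$ is
ample, and therefore so is $\beta^*(N+A)-(1+\delta)E$. It follows that
some multiple of $\beta^*(N+A)$ has no base points outside $E$. As
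$\beta_*\cO_Y=\cO_X$, its sections come from $X$. \quad (QED Lemma
\ref{lemma_criterion})

\begin{lemma} \label{lemma_negative}
Let $D'$ be an snc divisor without triple points on a smooth projective
threefold $X'$. Suppose that all components of its double locus $C$ are
rational, and let $\Omega \subset C$ be a subset containing infinitely
many points of each of them. Let $P$ be a sufficiently high multiple of
an ample divisor. Then there is a composite $\pi: X \arrow X'$ of
blowups along smooth curves such that the proper transform $D$ of $D'$
has the following properties:
\begin{itemize}
\item[(a)] $D$ is snc, and $D \arrow D'$ is an isomorphism outside a
  finite subset of $\Omega$;
\item[(b)] the line bundle $\cO(D+\pi^*P)|_D$ is trivial.
\end{itemize}
\end{lemma}

{\bf Proof:} Put $H=D'+P$. We may assume that $H$ is ample, that
$H^0(X',\cO(H)) \arrow H^0(C,\cO(H)|_C)$ is surjective, and that the
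sections of $\cO(H)$ vanishing on $C$ embed $X' \setminus C$ in
projective space. The curve $C$ is a disjoint union of copies of
$\P^1$, so we can choose $s \in H^0(X',\cO(H))$ whose zeros on $C$ are
simple and lie in $\Omega$.

Let $T$ be a general member of the linear system spanned by $s$ and the
sections vanishing on $C$. It meets $C$ transversely, in points of
$\Omega$. Away from $C$, Bertini's theorem for hyperplane sections shows
that $T$ is smooth and transverse to $D'$. So $T+D'$ is snc.

Now take the components $S$ of $D'$ in turn, and blow up the
intersection of the current proper transforms of $T$ and $S$. Each
centre is a smooth curve, possibly disconnected, and the proper
transform of $T+D'$ stays snc. The step separates $T$ from $S$, and
changes the proper transform of $D'$ only over points of $T \cap C$.
This proves (a). Both $T$ and $D'$ have multiplicity $1$ along each
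centre, so the final proper transform $\tilde{T}$ satisfies
$\tilde{T}-D=\pi^*(T-D') \sim \pi^*P$. Since $\tilde{T}$ is disjoint
from $D$, we get (b). \quad (QED Lemma \ref{lemma_negative})

\section{A cycle of ruled surfaces} \label{section_construction}

We now build the threefold. The next theorem lists all the properties
that will be used later. Subscripts of the surfaces $S_j$ and of the
maps $r_j$ are always read modulo $4$.

\begin{theorem} \label{thm_construction}
There exist a smooth projective rational threefold $X$, morphisms $x,y:
X \arrow \P^1$, an snc divisor $D=S_0+S_1+S_2+S_3$ with four components,
and a Cartier divisor $L$, with the following properties. Put
$r_0=r_1=y$ and $r_2=r_3=x$.
\begin{itemize}
\item[(a)] We have $x=y^p$ on $S_1$ and $x=y$ on $S_3$. The surfaces
  $S_j$ and $S_{j+2}$ are disjoint, and $y$ maps each curve $S_j \cap
  S_{j+1}$ isomorphically onto $\P^1$.
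\item[(b)] For transcendental $c$, the fibre of $r_j: S_j \arrow \P^1$
  over $c$ is a smooth rational curve, unless $j=0$ and $c \in
  \Sigma_0$. In that case it is the sum of two $(-1)$-curves, one
  disjoint from $S_3$ and the other disjoint from $S_1$. We write $F_0$
  for the sum, over $c \in \Sigma_0$, of the components disjoint from
  $S_3$.
\item[(c)] If $f_j$ is the class of a fibre of $r_j: S_j \arrow \P^1$,
  then
  \begin{align*}
  L|_{S_0} \sim F_0+f_0, \qquad L|_{S_1} \sim pf_1, \qquad
  L|_{S_2} \sim f_2, \qquad L|_{S_3} \sim f_3.
  \end{align*}
\item[(d)] We have $D \cdot F \leq -p^2$ for every component $F$ of a
  fibre as in (b).
\item[(e)] The divisor $L-D$ is nef and big. In particular $L$ is big.
\end{itemize}
\end{theorem}

{\bf Proof:} Let $x,y$ be the two projections of $\P^1 \times \P^1$. The
curves $\Delta=\{x=y\}$ and $\Phi=\{x=y^p\}$ are both mapped
isomorphically onto $\P^1$ by $y$. They have intersection number $p+1$,
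and so they meet transversely at the $p+1$ points $(a,a)$ with $a \in
\P^1(\F_p)$. Let $B$ be the blowup at these points. We keep the names
$\Delta$ and $\Phi$ for the proper transforms, which are disjoint.
Similarly, throughout the proof, $x$ and $y$ will also denote their
pullbacks, and $S_j$ its proper transforms.

Consider the $\P^1$-bundle
\begin{align*}
X''=\P \left( x^*\cO(1) \oplus y^*\cO(p) \right) \arrow B,
\end{align*}
with tautological class $\xi$. Let $S_0$ and $S_2$ be the disjoint
sections given by the quotients $y^*\cO(p)$ and $x^*\cO(1)$
respectively, so that $\xi|_{S_0} \sim pf_0$ and $\xi|_{S_2} \sim f_2$.
Let $S_1$ be the preimage of $\Phi$, and $S_3$ the preimage of $\Delta$.
The sum of these four surfaces is snc and satisfies (a). All fibres of
$r_j:S_j \arrow \P^1$ over transcendental points are smooth rational
curves.

Both summands have degree $p$ on $\Phi$. So $S_1 \iso \Phi \times \P^1$,
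and $S_0$ and $S_2$ cut out two constant sections. Let $Z_1$ be a third
constant section. Then
\begin{align*}
\xi|_{S_1}-Z_1 \sim pf_1.
\end{align*}
Over $\Delta$ we have $S_3 = \P(\cO(1) \oplus \cO(p))$. View $h_0$ as a
section of $\cO(p-1)$, and let $Z_3 \subset S_3$ be the section given by
the surjection $(h_0,1): \cO(1) \oplus \cO(p) \arrow \cO(p)$. It is
disjoint from $S_2$, and it meets $S_0$ transversely in the $p-1$ points
over $\Sigma_0$. The class $\xi|_{S_3}-Z_3$ has degree $0$ on a fibre
and degree $1$ on the section $S_2 \cap S_3$, so
\begin{align*}
\xi|_{S_3}-Z_3 \sim f_3.
\end{align*}

Let $X' \arrow X''$ be the blowup of the disjoint curves $Z_1$ and
$Z_3$, and let $M$ be the pullback of $\xi$ minus the two exceptional
divisors. The proper transform $D'=\sum S_j$ is snc and still satisfies
(a). The surfaces $S_1$, $S_2$, $S_3$ are unchanged, while $S_0 \iso B$
is blown up at the points $(c,c)$ with $c \in \Sigma_0$. The fibre
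$\{y=c\}$ meets $\Delta$ only at $(c,c)$, and transversely, so its
proper transform is disjoint from $S_3$. The exceptional curve $e_c$ is
disjoint from $S_1$. Thus (b) holds on $X'$. Moreover
\begin{align*}
M|_{S_0} \sim pf_0-\sum_{c \in \Sigma_0} e_c \sim F_0+f_0,
\end{align*}
so $M$ has the restrictions listed in (c).

Finally apply Lemma \ref{lemma_negative}, taking for $\Omega$ the set of
points of the double locus with $y \in \overline{\F}_p$. Choose $P$ so
large that $P+M$ is ample and $P$ has degree at least $p^2$ on every
curve. Let $\pi: X \arrow X'$ and $D$ be the result, and set
\begin{align*}
L = D+\pi^*(P+M).
\end{align*}
Then (e) is clear. The morphism $D \arrow D'$ is an isomorphism near
every fibre over a transcendental point. The double curves of $D$ are
the proper transforms of those of $D'$, as one sees from the blowups in
the lemma. So (a) and (b) persist. Since $D+\pi^*P$ is trivial on $D$,
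we have $L|_{S_j} \sim \pi^*M|_{S_j}$, which gives (c). For the same
reason $D \cdot F=-P \cdot \pi_*F$, which gives (d). \quad (QED Theorem
\ref{thm_construction})

\section{An infinite chain of base curves} \label{section_chain}

From now on $X$, $D$ and $L$ are as in Theorem \ref{thm_construction}.
In this section we follow the rulings around the cycle, starting from
$F_0$, and show that all the curves we meet lie in $\B_-(L)$.

For $i \geq 0$ define
\begin{align*}
\ell(i) = \left\lfloor \frac{i+2}{4} \right\rfloor, \qquad
t_i = h_{\ell(i)}(r_i).
\end{align*}
So $t_i$ is a rational function on $X$, regular wherever $r_i \neq
\infty$. The difference $\ell(i+1)-\ell(i)$ is $1$ if $i \equiv 1 \bmod
4$, and $0$ otherwise. For $i \geq 1$ let $F_i \subset S_i$ be the
divisor of zeros of $t_i|_{S_i}$, that is, the sum of the fibres of
$r_i$ over $\Sigma_{\ell(i)}$. For every $i \geq 0$, the curve $F_i$ is
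a disjoint union of $p-1$ smooth rational curves. If $F$ is one of them,
parts (b) and (c) of Theorem \ref{thm_construction} give
\begin{align} \label{eq_degrees}
L \cdot F = (F^2)_{S_i} =
\begin{cases} -1 & \text{if } i=0, \\ 0 & \text{if } i \geq 1. \end{cases}
\end{align}

\begin{lemma} \label{lemma_chain}
Let $i \geq 0$.
\begin{itemize}
\item[(a)] Both $t_i$ and $t_{i+1}$ are regular along $F_i$. On $S_i$ we
  have $t_{i+1}=t_i^{\,p}$ if $i \equiv 1 \bmod 4$, and $t_{i+1}=t_i$
  otherwise.
\item[(b)] As sets, $F_i \cap S_{i+1} = F_i \cap F_{i+1} = S_i \cap
  F_{i+1}$. The curves $F_i$ and $F_j$ are disjoint if $|i-j| \geq 2$.
\item[(c)] Let $F$ be a component of $F_i$. Then $S_{i+1} \cdot F=1$. If
  $i=0$ then $S_{i-1} \cdot F=0$, and otherwise $S_{i-1} \cdot F$ is $1$
  or $p$.
\end{itemize}
\end{lemma}

{\bf Proof:} On $S_i$ we have $r_{i+1}=r_i^p$ if $i \equiv 1$, and
$r_{i+1}=r_i$ otherwise. In particular $r_i$ and $r_{i+1}$ are finite
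along $F_i$. Together with (\ref{eq_frob}), this proves (a).

By (a), the functions $t_i$ and $t_{i+1}$ have the same zeros on $S_i
\cap S_{i+1}$. The zeros of $t_{i+1}$ there are the points of $F_{i+1}$.
The zeros of $t_i$ are the points of $F_i$; for $i=0$ this uses Theorem
\ref{thm_construction}(b). This gives the first claim of (b). Now
suppose that $F_i$ meets $F_j$. Curves of the chain with distinct but
congruent indices lie over disjoint sets $\Sigma_n$, so are disjoint.
Also $S_i \cap S_{i+2}$ is empty. So if $i \neq j$ we may assume that $j
\equiv i+1$. Then a common point lies on $F_{i+1}$ by the first claim,
and hence $j=i+1$.

Finally, for $i \geq 1$ the numbers in (c) are the degrees of $r_i$ on
the two double curves in $S_i$. On these curves $r_i=y$, except that
$r_2=y^p$ on $S_1 \cap S_2$. The case $i=0$ follows in the same way from
Theorem \ref{thm_construction}(b). \quad (QED Lemma \ref{lemma_chain})

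\begin{theorem} \label{thm_lower}
For every $i \geq 0$ we have $F_i \subset \B_-(L)$.
\end{theorem}

{\bf Proof:} Fix an ample divisor $A$. We prove the following statement
by induction on $i$: for each component $F$ of $F_i$ there is a constant
$\eta>0$ such that, for all sufficiently small rational $\epsilon>0$,
every effective $G \sim_{\Q} L+\epsilon A$ has $\mult_F G \geq \eta$.
This implies $F \subset \B(L+\epsilon A)$.

If $i=0$, then Lemma \ref{lemma_mult} and (\ref{eq_degrees}) give
\begin{align*}
0 \leq -1+\epsilon A \cdot F+c_F \mult_F G,
\end{align*}
so we can take $\eta=1/(2c_F)$.

If $i \geq 1$, then by Lemma \ref{lemma_chain} the curve $F$ meets a
component $F'$ of $F_{i-1}$ in some point $z$. Let $\eta'$ be the
constant for $F'$. For small $\epsilon$ we get
\begin{align*}
\eta' \leq \mult_{F'} G \leq \mult_z G \leq \epsilon A \cdot F+c_F \mult_F G,
\end{align*}
so we can take $\eta=\eta'/(2c_F)$. \quad (QED Theorem \ref{thm_lower})

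\section{Frobenius thickenings of the chain} \label{section_thick}

In this section we show that a perturbation of $L$ of size about
$p^{-n}$ has no base points beyond the first $n$ circuits of the chain.

\begin{theorem} \label{thm_upper}
Let $A$ be a very ample divisor on $X$. For every $n \geq 1$,
\begin{align*}
\B(p^nL+pA) \subset F_0 \cup F_1 \cup \cdots \cup F_{4n-2}.
\end{align*}
\end{theorem}

To prove this we will put a scheme structure on the right-hand side to
which Lemma \ref{lemma_criterion} applies. Fix $n$, put $m=4n-2$, and let
$\Gamma=F_0 \cup \cdots \cup F_m$. Define
\begin{align*}
w_i=p^{\,n-\ell(i)} \quad (0 \leq i \leq m+1), \qquad
q_i=w_{i+1} \quad (0 \leq i \leq m), \qquad q_{-1}=q_{m+1}=0.
\end{align*}
Note that
\begin{align} \label{eq_weights}
w_0=q_0=p^n, \qquad w_m=q_m=1, \qquad
q_i \leq q_{i-1} \leq pq_i \quad (1 \leq i \leq m).
\end{align}
Let $u_j$ denote a local equation of $S_j$ at the point under
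consideration. By Lemma \ref{lemma_chain}(a) we have $t_{i+1} \equiv
t_i^{\,w_i/w_{i+1}} \bmod u_i$ at each point of $F_i$. Since
$q_i=w_{i+1}$ is a power of $p$, raising to the power $q_i$ gives
\begin{align} \label{eq_congruence}
t_{i+1}^{\,w_{i+1}} \equiv t_i^{\,w_i} \mod u_i^{\,q_i}
\qquad (0 \leq i \leq m).
\end{align}

Now define an ideal $\fa_z \subset \cO_{X,z}$ for each closed point $z$,
as follows.
\begin{enumerate}
\item If $z \notin \Gamma$, then $\fa_z=\cO_{X,z}$.
\item If $z$ lies on exactly one of $F_0,\ldots,F_m$, say on $F_i$, then
  \begin{align*}
  \fa_z = \left( t_i^{\,w_i}, \ u_i^{\,q_i} \right).
  \end{align*}
  When $i=0$, we replace $t_0$ here by any function which together with
  $u_0$ generates the ideal of $F_0$ at $z$. The result is the
  $p^n$-th Frobenius power of that ideal, so it does not depend on the
  choice. The function $t_0$ itself is a valid choice, except at the
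  nodes of the fibres over $\Sigma_0$.
\item If $z \in F_i \cap F_{i+1}$ with $0 \leq i<m$, then
  \begin{align*}
  \fa_z = \left( t_{i+1}^{\,w_{i+1}}, \ u_i^{\,q_i}u_{i+1}^{\,q_{i+1}} \right).
  \end{align*}
\end{enumerate}
By Lemma \ref{lemma_chain}(b) there are no other cases. For $0 \leq j
\leq 3$ let $\Gamma_j$ be the divisor $\sum w_iF_i$ on $S_j$, where the
sum is over all $i \equiv j \bmod 4$ with $0 \leq i \leq m$. Let
$\Lambda=F_m \cap S_3$ be the set of $p-1$ points at which the chain has
been cut off.

\begin{lemma} \label{lemma_ideal}
The ideals $\fa_z$ are the stalks of a coherent ideal sheaf $\fa$. It is
locally generated by two elements, and defines a subscheme $W$ with
support $\Gamma$. Moreover:
\begin{itemize}
\item[(a)] $\fa \supset \cO_X(-p^nD)$.
\item[(b)] $\fa\cO_{S_j}=\cO_{S_j}(-\Gamma_j)$ for $j=0,1,2$, and
  $\fa\cO_{S_3}=I_{\Lambda} \cdot \cO_{S_3}(-\Gamma_3)$, where
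  $I_\Lambda$ is the ideal of the reduced set $\Lambda$.
\item[(c)] For each component $F$ of $F_i$, with $0 \leq i \leq m$,
  there is an exact sequence
  \begin{align*}
  0 \arrow \cO_X(-q_{i-1}S_{i-1}-q_iS_i-q_{i+1}S_{i+1})|_F
    \arrow \fa|_F \arrow \cO_{S_i}(-w_iF)|_F \arrow 0.
  \end{align*}
\end{itemize}
\end{lemma}

{\bf Proof:} For coherence, we check that the two generators given at a
point $z \in \Gamma$ also generate $\fa_{z'}$ for all $z'$ near $z$. In
case 2 this is immediate. In case 3, the first generator cuts out
$w_iF_i$ on $S_i$ and $w_{i+1}F_{i+1}$ on $S_{i+1}$ near $z$, so the
common zero set of the generators is $\Gamma$. At nearby points $z' \neq
z$ of $F_{i+1}$ the function $u_i$ is a unit, and we recover the ideal
of case 2. At nearby points $z' \neq z$ of $F_i$ the function $u_{i+1}$
is a unit, and we recover the ideal of case 2 by (\ref{eq_congruence}).

Statement (a) holds because $q_i \leq p^n$ for all $i$.

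For (b), note that in case 3 the second generator vanishes on both
surfaces through $z$, and we have just described the restrictions of the
first. In case 2 the restriction to $S_i$ is the ideal of $w_iF_i$. By
Lemma \ref{lemma_chain}, the only points in case 2 which lie on a second
component of $D$ are those of $\Lambda$. There $\fa$ is the ideal of the
reduced curve $F_m$, which is transverse to $S_3$. This proves (b).

For (c), put $\fb=\cO_X(-q_{i-1}S_{i-1}-q_iS_i-q_{i+1}S_{i+1})$. At every
point of $F$, the second generator of $\fa$ generates $\fb$, while the
first restricts on $S_i$ to an equation of $w_iF$. So near $F$ we have
maps $\fb \arrow \fa \arrow \cO_{S_i}(-w_iF)$ with composite zero. The
two generators form a regular sequence, so they give a basis of
$\fa|_F$. Exactness follows. \quad (QED Lemma \ref{lemma_ideal})

\vspace{11pt}

{\bf Proof of Theorem \ref{thm_upper}:} It is enough to verify the
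hypotheses of Lemma \ref{lemma_criterion} for the subscheme $W$ and the
divisor
\begin{align*}
N=p^nL+(p-1)A.
\end{align*}
There are three kinds of curve to consider.

\begin{enumerate}
\item Let $Z$ be an integral curve not contained in $D$. By Lemma
  \ref{lemma_ideal}(a), and because $L-D$ is nef,
  \begin{align*}
  \deg \nu^{-1}(W) \leq p^nD \cdot Z \leq p^nL \cdot Z \leq N \cdot Z.
  \end{align*}

\item Let $Z$ be an integral curve in $S_j$ which is not contained in
  $\Gamma$. For $i \geq 1$ the divisor $F_i$ consists of $p-1$ fibres.
  So Theorem \ref{thm_construction}(c) gives
  \begin{align*}
  p^nL|_{S_0}-\Gamma_0 &\sim \Big( p^n-(p-1)\sum_{l=1}^{n-1}p^{n-l} \Big) f_0 = pf_0,\\
  p^nL|_{S_1}-\Gamma_1 &\sim \Big( p^{n+1}-(p-1)\sum_{l=0}^{n-1}p^{n-l} \Big) f_1 = pf_1,\\
  p^nL|_{S_2}-\Gamma_2 &\sim \Big( p^n-(p-1)\sum_{l=1}^{n}p^{n-l} \Big) f_2 = f_2,\\
  p^nL|_{S_3}-\Gamma_3 &\sim \Big( p^n-(p-1)\sum_{l=1}^{n-1}p^{n-l} \Big) f_3 = pf_3.
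  \end{align*}
  All four classes are nef. Also $\mult_z Z \leq A \cdot Z$ for every
  point $z$, since $A$ is very ample. By Lemma \ref{lemma_ideal}(b),
  \begin{align*}
  \deg \nu^{-1}(W) \leq \Gamma_j \cdot Z+\sum_{z \in \Lambda}\mult_z Z
  \leq p^nL \cdot Z+(p-1)A \cdot Z = N \cdot Z.
  \end{align*}
  Together with the previous case, this proves hypothesis (a).

\item Let $F$ be a component of $F_i$, with $0 \leq i \leq m$. Twist the
  sequence of Lemma \ref{lemma_ideal}(c) by $p^nL$. The quotient then
  has degree $p^nL \cdot F-w_i(F^2)_{S_i}$, which is $0$ by
  (\ref{eq_degrees}) and (\ref{eq_weights}). Since $F$ is disjoint from
  $S_{i+2}$, the sub-bundle has degree
  \begin{align*}
  p^nL \cdot F-q_i\,D \cdot F-(q_{i-1}-q_i)\,S_{i-1} \cdot F
  +(q_i-q_{i+1})\,S_{i+1} \cdot F.
  \end{align*}
  We estimate this using Theorem \ref{thm_construction}(d), Lemma
  \ref{lemma_chain}(c) and (\ref{eq_weights}). The last term is
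  nonnegative. For $i=0$ the third term vanishes, and the degree is at
  least $-p^n+p^{n+2}>0$. For $i \geq 1$ the first term vanishes, and
  the degree is at least $p^2q_i-(p-1)pq_i>0$.

  So $(\fa \otimes \cO(p^nL))|_F$ is an extension of $\cO_F$ by a line
  bundle of positive degree on $F \iso \P^1$. Such an extension splits
  and is nef. It stays nef after twisting by $(p-1)A$, which proves
  hypothesis (b).
\end{enumerate}
Since $N+A=p^nL+pA$, the result follows. \quad (QED Theorem
\ref{thm_upper})

\section{The diminished base locus} \label{section_main}

We can now identify $\B_-(L)$ exactly, and deduce examples in all higher
dimensions.

\begin{theorem} \label{thm_main}
Let $k$ be an algebraically closed field of characteristic $p>0$ which
is not algebraic over $\F_p$. Then the big Cartier divisor $L$ on the
smooth projective rational threefold $X$ of Theorem
\ref{thm_construction} satisfies
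\begin{align*}
\B_-(L) = \bigcup_{i \geq 0} F_i.
\end{align*}
This is a countably infinite union of smooth rational curves. It is
dense in $D$, and it is not Zariski closed.
\end{theorem}

{\bf Proof:} One inclusion is Theorem \ref{thm_lower}. For the other,
let $A$ be very ample and let $\epsilon>0$ be rational. Choose $n$ with
$p^{1-n}<\epsilon$. Then
\begin{align*}
\B(L+\epsilon A) \subset \B(L+p^{1-n}A) = \B(p^nL+pA),
\end{align*}
and this lies in the union of the $F_i$ by Theorem \ref{thm_upper}.

Each $S_j$ contains infinitely many of the curves, so the closure of
their union is $D$. A point of $S_0 \cap S_1$ with $y=0$ also has $x=0$,
and hence lies on no $F_i$. So the union is not closed. \quad (QED
Theorem \ref{thm_main})

\begin{corollary} \label{cor_dimension}
Let $k$ be as above, and let $d \geq 1$. There is a big line bundle with
non-closed diminished base locus on some smooth projective variety of
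dimension $d$ over $k$ if and only if $d \geq 3$.
\end{corollary}

{\bf Proof:} For $d>3$ take $\cO(L) \boxtimes \cO(1)$ on $X \times
\P^{d-3}$. By the K\"unneth formula, its diminished base locus is
$\B_-(L) \times \P^{d-3}$. On a curve a big line bundle is ample. On a
surface its diminished base locus is the support of the negative part of
its Zariski decomposition, and so is closed. \quad (QED Corollary
\ref{cor_dimension})

\vspace{11pt}

{\bf Remark:} The characteristic enters twice. The map $c \mapsto c^p$
is bijective and ramified everywhere, so the chain does not branch and
the weights $w_i$ decrease geometrically along it. The additivity of
$p$-th powers then gives the congruence (\ref{eq_congruence}). The
transcendence of $\theta$ prevents the chain from closing up. Our
argument does not decide whether a big line bundle on a threefold over
$\mathbf{C}$, or over $\overline{\F}_p$, can have a non-closed
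diminished base locus.

\end{document}
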